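\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[top=1.13in,bottom=1.13in,left=1.15in,right=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\mc}{\mathbb{C}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
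\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Sgm}{\mathcal{S}_{\mathrm{gm}}}
\newcommand{\Dwq}{\md_{\underline{w}_0}^q}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}

\begin{document}

\title[Essential monoids and monomial bases]{Essential monoids and monomial bases of orthogonal Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Backhaus, Fang and Fourier conjectured that the root vectors of a simple Lie algebra can be given degrees such that $U(\n^-)$ degenerates to a polynomial algebra and all finite-dimensional simple modules degenerate to quotients by monomial ideals. They also conjectured that in simply-laced type the degrees can be found in a quantum degree cone. We prove both statements for $\mathtt B_n$ and $\mathtt D_n$, which completes the conjecture for the classical Lie algebras. The resulting bases are parametrized by lattice points of polytopes. The main tool is valid in every type: an essential monoid is finitely generated and saturated if and only if $(2\rho;1,\ldots,1)$ is an interior point of its cone. The types $\mathtt E_6$, $\mathtt E_7$, $\mathtt E_8$ and $\mathtt F_4$ remain open.
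\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $\g=\n^+\oplus\mathfrak h\oplus\n^-$ be a complex simple Lie algebra with $N$ positive roots. Give each root vector $f_\beta\in\n^-$ a degree $d_\beta\in\N$. If $\bd=(d_\beta)$ belongs to the \emph{classical degree cone} $\md$, meaning that $d_\alpha+d_\beta>d_{\alpha+\beta}$ whenever $\alpha+\beta$ is a root, then $U(\n^-)$ becomes a filtered algebra with associated graded algebra $S(\n^-)$. Each finite-dimensional simple module $V(\lambda)$ then degenerates to a cyclic module $S(\n^-)/I^\bd(\lambda)$. When $I^\bd(\lambda)$ is a monomial ideal, the monomials outside it form a distinguished basis of $V(\lambda)$.

For a single $\lambda$, a generic choice of $\bd$ makes the ideal monomial. The difficulty is to find one integral $\bd$ that works for all $\lambda$. Such degree functions form the \emph{global monomial set} $\Sgm$ of \cite{BFF}. That paper also attaches to each reduced decomposition $\underline w_0$ of the longest Weyl group element a \emph{quantum degree cone} $\Dwq\subset\md$, whose lattice points degenerate $U_q(\n^-)$ to a skew-polynomial algebra.

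\begin{conjecture*}[\cite{BFF}]
\begin{enumerate}
\item $\Sgm\neq\emptyset$ for every simple Lie algebra $\g$.
\item If $\g$ is simply-laced, then $\Sgm\cap\Dwq\neq\emptyset$ for some $\underline w_0$.
\end{enumerate}
\end{conjecture*}

Part (1) is known for $\mathtt A_n$ by \cite{FFR}, and for $\mathtt C_n$, $\mathtt B_3$, $\mathtt D_4$ and $\mathtt G_2$ by \cite[Theorem B]{BFF}. Part (2) is known for $\mathtt A_n$ and $\mathtt D_4$ by the same papers. In all these cases the proof starts from a family of polytopes with the right number of lattice points, such as the FFLV polytopes of \cite{FFL1,FFL2}.

\subsection{Answering the conjecture in classical types}
Our first main theorem covers the two orthogonal series. We write $\cP$ for the weight lattice.

\begin{thma}
Let $\g$ be of type $\mathtt B_n$ ($n\geq2$) or $\mathtt D_n$ ($n\geq 4$), and let $\underline w_0$ be the reduced decomposition of Section~\ref{Sec:order}, with associated roots $\beta_1,\ldots,\beta_N$. There are a non-empty open polyhedral cone $\cK\subset\Dwq$ and a rational polyhedral cone $\cC\subset\cP_\R\times\R^N$ with the following properties.
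\begin{enumerate}
\item Every lattice point of $\cK$ belongs to $\Sgm$. For all sufficiently large integers $L$, the degree function $d_{\beta_i}=L^{N-i}$ is such a point.
\item For each lattice point $\bd$ of $\cK$ and each dominant integral weight $\lambda$, the monomials outside $I^\bd(\lambda)$ are parametrized by the lattice points of the polytope $P(\lambda)=\{\bs\mid(\lambda,\bs)\in\cC\}$.
\end{enumerate}
\end{thma}

Part (2) answers, for these degree functions, the second question of \cite[Section 2.3]{BFF}. Together with the known cases we obtain:

\begin{corollary*}
Both parts of the conjecture hold for every simple Lie algebra that is not of type $\mathtt E_6$, $\mathtt E_7$, $\mathtt E_8$ or $\mathtt F_4$.
\end{corollary*}

We do not settle these four types. Section~\ref{Sec:remaining} says what would suffice.

\subsection{A criterion for finite generation}
We do not write down the polytopes, and we do not count their lattice points. We work instead with Vinberg's \emph{essential monoid} $\Gamma\subset\cP\times\N^N$ of a monomial order, see \cite{FFL3,FaFL}. Call the order \emph{admissible} if $f_{\alpha+\beta}$ always precedes $f_\alpha f_\beta$. For such an order, finite generation of $\Gamma$ implies $\Sgm\neq\emptyset$ (Proposition~\ref{Prop:fg}). Our second main theorem tests finite generation together with saturation at a single point. Put $\one=(1,\ldots,1)$.

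\begin{thmb}
Let $\g$ be any simple Lie algebra, let $\Gamma$ be the essential monoid of an admissible order, and let $\cC$ be the closed convex cone spanned by $\Gamma$. The following are equivalent:
\begin{enumerate}
\item $\Gamma$ is finitely generated and saturated;
\item $(2\rho,\one)$ is an interior point of $\cC$;
\item $\cC$ contains a point $(2\rho,\bs)$ with $s_\beta>1$ for all $\beta$.
\end{enumerate}
If these conditions hold, then $\Sgm\neq\emptyset$.
\end{thmb}

The implication (2)$\Rightarrow$(1) combines the Frobenius trace map with Dirichlet's approximation theorem. Condition (2) can be verified with a small supply of elements of $\Gamma$. For orthogonal Lie algebras the lowest terms of a few minors are enough.

\subsection{Remarks on earlier work}
Several monomial bases of orthogonal modules are known. Makhlin's type $\mathtt B$ bases \cite{Mak} belong to a filtration whose associated graded algebra is not commutative; see also \cite{Fou}. Gornitskii \cite{Gor} obtains finitely generated saturated essential monoids in types $\mathtt B$ and $\mathtt D$, for orders giving bases close to Lusztig's parametrization, and does not address commutative degenerations. The Dynkin abelianisations of \cite{EFFS} are only partial in these types. As far as we know, the conjecture was open for $\mathtt B_n$ with $n\geq4$ and for $\mathtt D_n$ with $n\geq5$.

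Our lexicographic order is of the kind introduced by Kiritchenko. She used such orders, and lowest terms of minors, to recover the FFLV polytopes \cite{Kir1,Kir2}; in types $\mathtt B$ and $\mathtt D$ she computed examples of small rank. The direction of Theorem B that starts from (1) is essentially due to Steinert \cite{Ste}. The compatibility of the trace map with initial terms is an idea we take from Knutson \cite{Knu}. The implication (2)$\Rightarrow$(1) is close in spirit to the finite generation theorem of Liu, Xu and Zhuang for valuations on Fano varieties \cite{LXZ}, which we do not use.

\subsection{Organization of paper}
Section~\ref{sec2} introduces essential monoids and relates them to the global monomial set. Theorem B is proved in Section~\ref{sec3} and Theorem A in Section~\ref{sec4}. Section~\ref{sec5} contains two examples and a discussion of the remaining cases.

\section{Degree cones and essential monoids}\label{sec2}

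\subsection{Notations and basic properties}
Let $\Delta_+$ be the set of positive roots, $\alpha_1,\ldots,\alpha_n$ the simple roots, $\varpi_1,\ldots,\varpi_n$ the fundamental weights and $\rho$ their sum. The set of dominant integral weights is $\cP_+$, and $v_\lambda\in V(\lambda)$ is a highest weight vector. The root vectors $f_\beta$ are taken from a Chevalley basis.

We fix an enumeration $\beta_1,\ldots,\beta_N$ of $\Delta_+$ and identify $\R^{\Delta_+}$ with $\R^N$. The unit vectors are $\be_\beta$, and a subset of $\Delta_+$ is identified with the sum of its unit vectors. For $\bs\in\N^N$ put
\[
f^\bs=f_{\beta_1}^{s_1}\cdots f_{\beta_N}^{s_N},\qquad f^{(\bs)}=\frac{f^\bs}{s_1!\cdots s_N!}.
\]
The image of $f^\bs$ in $S(\n^-)$ is denoted by the same symbol.

For a lattice point $\bd\in\md$, the $k$-th filtration step of $V(\lambda)$ is spanned by the $f^\bs v_\lambda$ with $\bd\cdot\bs\leq k$. Thus $f^\bt\in I^\bd(\lambda)$ exactly when $f^\bt v_\lambda$ is a combination of vectors $f^\bs v_\lambda$ with $\bd\cdot\bs<\bd\cdot\bt$. The quotient $S(\n^-)/I^\bd(\lambda)$ has dimension $\dim V(\lambda)$.

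An enumeration is \emph{convex} if $\alpha+\beta$ lies between $\alpha$ and $\beta$ whenever it is a root. By \cite{Pap}, the convex enumerations are precisely those coming from reduced decompositions $\underline w_0$. For such an enumeration, $\Dwq\subset\R^N_{\geq0}$ is defined by finitely many inequalities of the form
\begin{equation}\label{Eq:LS}
d_{\beta_i}+d_{\beta_j}>\sum_{i<k<j}n_kd_{\beta_k}\qquad(i<j,\ n_k\in\N),
\end{equation}
one for each monomial in the Levendorskii--Soibelman relations \cite[Section 3.3]{BFF}. Only the shape of \eqref{Eq:LS} will matter.

\subsection{The essential monoid}
A \emph{monomial order} is a total order on $\N^N$ that is compatible with addition and has $0$ as its least element.

\begin{definition}
A monomial order is \emph{admissible} if $\be_{\alpha+\beta}<\be_\alpha+\be_\beta$ for all $\alpha,\beta\in\Delta_+$ with $\alpha+\beta\in\Delta_+$.
\end{definition}

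For $\lambda\in\cP_+$ and $\xi\in V(\lambda)^*$ consider the polynomial
\begin{equation}\label{Eq:F}
F_\xi=\big\langle\xi,\exp(x_1f_{\beta_1})\cdots\exp(x_Nf_{\beta_N})v_\lambda\big\rangle=\sum_{\bs\in\N^N}\langle\xi,f^{(\bs)}v_\lambda\rangle\,x^\bs .
\end{equation}
These polynomials form a space $R_\lambda\cong V(\lambda)^*$. The embedding $V(\lambda+\mu)\subset V(\lambda)\otimes V(\mu)$ gives $R_\lambda R_\mu\subset R_{\lambda+\mu}$. Fix a monomial order, and let $\nu(F)$ be the \emph{smallest} exponent of a non-zero polynomial $F$.

\begin{definition}
Put $\Gamma(\lambda)=\{\nu(F)\mid 0\neq F\in R_\lambda\}$. The \emph{essential monoid} is
\[
\Gamma=\{(\lambda,\bs)\mid\lambda\in\cP_+,\ \bs\in\Gamma(\lambda)\}\subset\Lambda:=\cP\times\Z^N .
\]
We write $\cC\subset\Lambda_\R$ for the closed convex cone spanned by $\Gamma$, and $P(\lambda)=\{\bs\mid(\lambda,\bs)\in\cC\}$.
\end{definition}

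By \eqref{Eq:F}, we have $\bs\in\Gamma(\lambda)$ if and only if $f^\bs v_\lambda$ is not in the span of the $f^\bt v_\lambda$ with $\bt<\bs$. Hence the $f^\bs v_\lambda$ with $\bs\in\Gamma(\lambda)$ form a basis of $V(\lambda)$. Rescaling the root vectors does not change $\Gamma$.

The sets $P(\lambda)$ are bounded, because $\bs\geq0$ and $\sum_\beta s_\beta\operatorname{ht}(\beta)\leq\langle\lambda,2\rho^\vee\rangle$ on $\cC$. We call $\Gamma$ \emph{saturated} if every $\gamma\in\Lambda$ with a positive multiple in $\Gamma$ lies in $\Gamma$.

\begin{lemma}\label{Lem:basic}
\begin{enumerate}
\item The monoid $\Gamma$ generates $\Lambda$ as a group.
\item Suppose the order is admissible. If $\bs+\be_\beta\in\Gamma(\lambda)$ with $\bs\in\N^N$, then $\bs\in\Gamma(\lambda)$. Moreover, if $\bs\in P(\lambda)$, then $P(\lambda)$ contains the box $\prod_\beta[0,s_\beta]$.
\end{enumerate}
\end{lemma}

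\begin{proof}
(1) We have $(\lambda,0)\in\Gamma$ for all $\lambda\in\cP_+$. The annihilator of $v_\lambda$ in $U(\n^-)$ is the left ideal generated by the $f_{\alpha_i}^{\langle\lambda,\alpha_i^\vee\rangle+1}$. If all $\langle\lambda,\alpha_i^\vee\rangle$ are at least $\operatorname{ht}(\beta)$, it has no component of weight $-\beta$, and so $\be_\beta\in\Gamma(\lambda)$.

(2) Swapping two adjacent factors in a product of root vectors changes it by a multiple of a shorter product, whose exponent vector is smaller by admissibility. Induction on the number of factors shows that $f_\beta f^\bt-f^{\bt+\be_\beta}$ is a combination of monomials with exponents less than $\bt+\be_\beta$. Applying $f_\beta$ to a relation that expresses $f^\bs v_\lambda$ by smaller monomials therefore gives such a relation for $f^{\bs+\be_\beta}v_\lambda$. This proves the first claim.

It follows that setting the coordinate $s_\beta$ to zero preserves $\Gamma$, hence also $\cC$. The second claim follows by convexity.
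\end{proof}

\subsection{How essential monoids and global monomial sets are related}
By an \emph{order cone} we mean an open cone in $\R^N$ defined by finitely many inequalities $\bd\cdot\bs<\bd\cdot\bt$, where $\bs<\bt$ in the monomial order. An order cone is never empty. Otherwise, by Farkas' lemma, a non-trivial combination of the vectors $\bt-\bs$ with coefficients in $\N$ would vanish, which contradicts compatibility with addition.

\begin{proposition}\label{Prop:fg}
Suppose that the order is admissible and $\Gamma$ is finitely generated. Then there is an order cone $\cK_0\subset\md$ such that, for every lattice point $\bd\in\cK_0$ and every $\lambda\in\cP_+$,
\[
I^\bd(\lambda)=\operatorname{span}\{f^\bt\mid\bt\notin\Gamma(\lambda)\}.
\]
In particular, all lattice points of $\cK_0$ belong to $\Sgm$.
\end{proposition}

\begin{proof}
Choose generators $(\lambda_j,\bs_j)$ of $\Gamma$ and polynomials $F_j\in R_{\lambda_j}$ with $\nu(F_j)=\bs_j$. Define $\cK_0$ by the inequalities $d_\beta>0$, the inequalities $d_{\alpha+\beta}<d_\alpha+d_\beta$, and the inequalities $\bd\cdot\bs_j<\bd\cdot\bt$ for all exponents $\bt\neq\bs_j$ of $F_j$. This is an order cone contained in $\md$.

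Fix a lattice point $\bd\in\cK_0$. Taking products of the $F_j$, we find for each $\bs\in\Gamma(\lambda)$ a functional $\xi_\bs\in V(\lambda)^*$ such that
\begin{equation}\label{Eq:xi}
\langle\xi_\bs,f^\bs v_\lambda\rangle\neq0,\qquad \langle\xi_\bs,f^\bt v_\lambda\rangle=0\ \text{ if }\bt\neq\bs\text{ and }\bd\cdot\bt\leq\bd\cdot\bs .
\end{equation}
Let $\bt\notin\Gamma(\lambda)$ and write $f^\bt v_\lambda=\sum_{\bs\in\Gamma(\lambda)}c_\bs f^\bs v_\lambda$. If this vector is non-zero, choose $\bs$ with $c_\bs\neq0$ and $\bd\cdot\bs$ maximal. By \eqref{Eq:xi},
\[
\langle\xi_\bs,f^\bt v_\lambda\rangle=c_\bs\langle\xi_\bs,f^\bs v_\lambda\rangle\neq0,
\]
and a second use of \eqref{Eq:xi} gives $\bd\cdot\bt>\bd\cdot\bs$. Thus $f^\bt\in I^\bd(\lambda)$ in either case. The span of these monomials has codimension $\#\Gamma(\lambda)=\dim V(\lambda)$, so it is the whole ideal.
\end{proof}

\section{A criterion for finite generation}\label{sec3}

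Throughout this section we write $\kappa=(2\rho,\one)\in\Lambda$.

\subsection{Interior lattice points}
The following lemma holds for every monomial order.

\begin{lemma}\label{Lem:Frob}
If $\gamma\in\Lambda$ is an interior point of $\cC$, then $\gamma-\kappa\in\Gamma$.
\end{lemma}

We prove it by reduction modulo a prime $p$. Let $\K=\ov{\mathbb F}_p$, let $G$ be the simply connected group over $\K$ of the same type as $\g$, and let $X=G/B$. We use the following standard facts, see \cite[Chapters II.1, II.2, II.4 and II.8]{Jan} for (a) and (b), and \cite[Section 1.3]{BrK} for (c).
\begin{enumerate}
\item[(a)] Each $\mu\in\cP$ defines a line bundle $\cL_\mu$, and $\omega_X\cong\cL_{-2\rho}$. The space $H^0(X,\cL_\mu)$ is zero unless $\mu\in\cP_+$. In that case it is dual to the Weyl module $V_\Z(\mu)\otimes\K$, where $V_\Z(\mu)=\sum_\bs\Z f^{(\bs)}v_\mu$.
\item[(b)] The map $x\mapsto\exp(x_1f_{\beta_1})\cdots\exp(x_Nf_{\beta_N})B$ identifies $\mathbb A^N$ with the open cell of $X$. On this cell, the sections of $\cL_\mu$ are the polynomials \eqref{Eq:F} with $\xi\in(V_\Z(\mu)\otimes\K)^*$.
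\item[(c)] For the absolute Frobenius morphism $\mathrm{Fr}$ there is an $\mathcal O_X$-linear trace map $\mathrm{Fr}_*\omega_X\to\omega_X$. In the coordinates $x$, it sends $c\,x^{p\bt+(p-1)\one}dx$ to $c^{1/p}x^\bt dx$, and all other monomial forms to zero.
\end{enumerate}

Let $R^\K_\mu$ be the space of polynomials in (b), and define $\Gamma^\K$ from these spaces as before. It is again a monoid. For a fixed $\mu\in\cP_+$ we have
\begin{equation}\label{Eq:modp}
\Gamma^\K(\mu)=\Gamma(\mu)\quad\text{for all sufficiently large }p.
\end{equation}
Indeed, both sets index the pivot columns of the finite integer matrix whose columns are the non-zero vectors $f^{(\bs)}v_\mu\in V_\Z(\mu)$, listed in increasing order.

\begin{proof}[Proof of Lemma~\ref{Lem:Frob}]
Write $\gamma=(\mu,\bs)$; then $\bs-\one\in\N^N$. By Lemma~\ref{Lem:basic}(1), there is a finite set $\Sigma\subset\Gamma$ that generates $\Lambda$ as a group and has $\gamma$ in the interior of its cone. Then $D\gamma=\sum_{\sigma\in\Sigma}n_\sigma\sigma$ for some positive integers $D$ and $n_\sigma$. For $0\leq j<D$ write $j\gamma-\kappa=\sum m_{j,\sigma}\sigma$ with $m_{j,\sigma}\in\Z$. The identity
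\[
(qD+j)\gamma-\kappa=\sum_{\sigma\in\Sigma}(qn_\sigma+m_{j,\sigma})\,\sigma
\]
shows that $p\gamma-\kappa$ lies in the monoid generated by $\Sigma$ for all large $p$.

By \eqref{Eq:modp}, also $\Sigma\subset\Gamma^\K$ for all large $p$. For such $p$ there is therefore a polynomial $F=\sum c_\bt x^\bt\in R^\K_{p\mu-2\rho}$ with $\nu(F)=p\bs-\one$.

Tensoring the trace map with $\cL_\mu$ and using the projection formula gives a map
\[
H^0(X,\cL_{p\mu-2\rho})\longrightarrow H^0(X,\cL_{\mu-2\rho}).
\]
Any two trivializations of a line bundle on $\mathbb A^N$ differ by a constant. So the image of $F$ is a non-zero scalar multiple of
\[
F'=\sum_{\bt\in\N^N}c_{p\bt+(p-1)\one}^{1/p}\,x^\bt .
\]
The map $\bt\mapsto p\bt+(p-1)\one$ is strictly increasing and sends $\bs-\one$ to $\nu(F)$. Hence $F'\neq0$ and $\nu(F')=\bs-\one$. It follows that $\mu-2\rho$ is dominant and that $\bs-\one\in\Gamma^\K(\mu-2\rho)$ for all large $p$. Now apply \eqref{Eq:modp} to the weight $\mu-2\rho$.
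\end{proof}

\subsection{Polyhedrality of the cone}

\begin{proposition}\label{Prop:poly}
Suppose that $\kappa$ is an interior point of $\cC$. Then $\Gamma=\cC\cap\Lambda$, and $\cC$ is defined by finitely many inequalities $\ell\geq0$, where $\ell:\Lambda\to\Z$ is linear and $\ell(\kappa)=1$.
\end{proposition}

\begin{proof}
If $\gamma\in\cC\cap\Lambda$, then $\gamma+\kappa$ is an interior point, so $\gamma\in\Gamma$ by Lemma~\ref{Lem:Frob}. This is the first claim.

Since $\kappa$ is interior, the convex set
\[
Q=\{\ell\in\Lambda_\R^*\mid \ell\geq0\text{ on }\cC,\ \ell(\kappa)=1\}
\]
is compact. The cone $\cC$ is the set where all $\ell\in Q$ are non-negative, and its interior is the set where they are all positive. By Straszewicz's theorem \cite[Theorem 18.6]{Roc}, $Q$ is the closed convex hull of its exposed points. A compact set contains only finitely many integral forms, so it suffices to show that each exposed point $\ell_0$ is integral on $\Lambda$.

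Every affine function on the hyperplane $\{\ell\mid\ell(\kappa)=1\}$ is evaluation at a vector. So there is $z\in\Lambda_\R$ with $\ell_0(z)=0$ and $\ell(z)>0$ for all other $\ell\in Q$.

Suppose that $\ell_0$ is not integral. As $\ell_0(\kappa)=1$, there is $\gamma\in\Lambda$ with $0<\ell_0(\gamma)<1$. Choose a closed ball $K$ with centre $\gamma$ and radius $\epsilon>0$ on which $0<\ell_0<1$. The set
\[
Q'=\{\ell\in Q\mid \min\nolimits_K\ell\leq0\}
\]
is compact and does not contain $\ell_0$, so $\ell(z)$ has a positive lower bound on $Q'$. Consequently, for all large $t$, every $\ell\in Q$ is positive on $K+tz$. In other words, $K+tz$ lies in the interior of $\cC$.

By Dirichlet's theorem there are arbitrarily large $t$ for which $tz$ is within distance $\epsilon$ of $\Lambda$. For such $t$ the ball $K+tz$ contains a point $\gamma'\in\Lambda$. Lemma~\ref{Lem:Frob} gives $\gamma'-\kappa\in\Gamma$. But $\ell_0(z)=0$ implies $\ell_0(\gamma')<1$, that is, $\ell_0(\gamma'-\kappa)<0$. This is a contradiction.
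\end{proof}

\subsection{Proof of Theorem B}
(2)$\Rightarrow$(1) follows from Proposition~\ref{Prop:poly} and Gordan's lemma.

(1)$\Rightarrow$(3). We argue as in \cite{Ste}. Under (1), the cone $\cC$ is rational polyhedral and $\Gamma=\cC\cap\Lambda$. The $k$-th dilate of the rational polytope $P(2\rho)$ thus has $\dim V(2k\rho)=(2k+1)^N$ lattice points. So $P(2\rho)$ has dimension $N$, and by Ehrhart--Macdonald reciprocity \cite[Theorem 4.1]{BR} it has exactly one interior lattice point. All coordinates of this point are at least $1$. Increasing them slightly gives (3).

(3)$\Rightarrow$(2). By Lemma~\ref{Lem:basic}(2), $P(2\rho)$ contains a box with $\one$ in its interior. Let $\ell$ be a linear form with $\ell\geq0$ on $\cC$ and $\ell(\kappa)=0$. Then $\ell(2\rho,\cdot)$ vanishes on the box, hence identically. In particular $\sum_i\ell(\varpi_i,0)=0$. Each summand is non-negative, so $\ell=0$. Thus no supporting hyperplane of $\cC$ passes through $\kappa\in\cC$.

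The last assertion of the theorem is Proposition~\ref{Prop:fg}. \qed

\section{\texorpdfstring{Global monomial sets: $\mathtt B_n$ and $\mathtt D_n$}{Global monomial sets: Bn and Dn}}\label{sec4}

\subsection{The order}\label{Sec:order}
Let $\g=\mathfrak{so}_m$, with $m=2n+1$ in type $\mathtt B_n$ and $m=2n$ in type $\mathtt D_n$. Put $\ov i=m+1-i$ and $r=\lceil m/2\rceil$. Thus
\[
r=\ov r=n+1\ \text{ in type }\mathtt B_n,\qquad r=n,\ \ \ov r=n+1\ \text{ in type }\mathtt D_n.
\]
The natural module has a basis $b_1,\ldots,b_m$ with $(b_i,b_j)=\delta_{\ov i,j}$. The vector $b_i$ has weight $\ve_i$, where $\ve_{\ov i}=-\ve_i$. The positive roots are
\[
(i,j):=\ve_i-\ve_j,\qquad 1\leq i<j<\ov i .
\]
We call $i$ the \emph{row} of $(i,j)$; the rows are $1,\ldots,r-1$. After rescaling, the root vectors are $f_{i,j}=E_{j,i}-E_{\ov i,\ov j}$ in terms of matrix units.

We enumerate the roots row by row, and within a row by increasing $j$:
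\[
(1,2),(1,3),\ldots,(1,\ov2),\ (2,3),\ldots,(2,\ov3),\ \ldots
\]
This enumeration is convex. Indeed, suppose that $\alpha=(i,j)$ comes before $\beta$ and that $\alpha+\beta$ is a root. No root has $\ve_i$-coefficient $2$, so $\beta$ lies in a later row. Hence $\alpha+\beta=(i,j')$ for some $j'$, and positivity of $\beta=\ve_j-\ve_{j'}$ forces $j<j'$.

Let $\underline w_0$ be the corresponding reduced decomposition. In type $\mathtt B_n$ it is
\[
(s_1\cdots s_n\cdots s_1)(s_2\cdots s_n\cdots s_2)\cdots(s_n).
\]
In type $\mathtt D_n$ it is, up to interchanging adjacent letters $s_{n-1}$ and $s_n$,
\[
(s_1\cdots s_{n-2}s_{n-1}s_ns_{n-2}\cdots s_1)(s_2\cdots s_{n-2}s_{n-1}s_ns_{n-2}\cdots s_2)\cdots(s_{n-1}s_n).
\]

We use the \emph{lexicographic order}: $\bs<\bt$ if $s_\beta<t_\beta$ at the first root $\beta$ where they differ. It is admissible by convexity.

\begin{theorem}\label{Thm:BD}
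For this order, $(2\rho,\one)$ is an interior point of $\cC$.
\end{theorem}

The proof occupies the next two subsections. We first produce elements of $\Gamma$, and then show that they leave no room for a supporting hyperplane.

\subsection{Lowest terms of minors}
For $1\leq k\leq r-1$ put $\theta_k=\ve_1+\ldots+\ve_k$. The vector $b_1\wedge\ldots\wedge b_k$ generates a copy of $V(\theta_k)$ in $\bigwedge^k\mc^m$.

\begin{definition}
A \emph{$k$-nest} is a possibly empty set of positive roots $\{(i_1,j_1),\ldots,(i_h,j_h)\}$ with
\[
i_1<\ldots<i_h\leq k<j_h<\ldots<j_1 .
\]
\end{definition}

\begin{lemma}\label{Lem:minors}
Let $1\leq k\leq r-1$, and let $J$ be a $k$-nest.
\begin{enumerate}
\item We have $J\in\Gamma(\theta_k)$.
\item Let $1\leq t\leq k$. If all $(i,j)\in J$ satisfy $t<i$ and $j<r$, then $J+\be_{t,r}+\be_{t,\ov r}\in\Gamma(\theta_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
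The root vectors of one row commute. The product of exponentials in \eqref{Eq:F} is therefore $g_1\cdots g_{r-1}$, where $g_i=\exp\big(\sum_jx_{i,j}f_{i,j}\big)$. The matrix $g_i$ fixes $b_j$ for $j<i$ and for $j\geq\ov i$, and
\[
g_ib_i=b_i+\sum_{i<j<\ov i}x_{i,j}b_j-q_ib_{\ov i},\qquad g_ib_j=b_j-x_{i,\ov j}\,b_{\ov i}\quad(i<j<\ov i),
\]
where $q_i=\frac12\sum_{i<j<\ov i}x_{i,j}x_{i,\ov j}$.

For $1\leq i\leq k$ put $y_i=g_i\cdots g_{r-1}(b_i\wedge\ldots\wedge b_k)$, and put $y_{k+1}=1$. Then $y_i$ involves only $b_i,\ldots,b_{\ov i}$ and only the variables of rows $\geq i$. Let $M^i_I$ be the coefficient in $y_i$ of the wedge product of the $b_j$, $j\in I$. The polynomials $M^1_I$ belong to $R_{\theta_k}$.

We have $y_i=g_ib_i\wedge g_iy_{i+1}$, and $g_iy_{i+1}-y_{i+1}$ is divisible by $b_{\ov i}$. Expanding gives, for $I\subset\{i,\ldots,\ov i\}$ of size $k-i+1$:
\begin{align}
M^i_I&=M^{i+1}_{I\setminus i}&&\text{if }i\in I,\ \ov i\notin I;\label{Eq:a}\\
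M^i_I&=\sum_{j\in I}\pm x_{i,j}M^{i+1}_{I\setminus j}&&\text{if }i\notin I,\ \ov i\notin I;\label{Eq:b}\\
M^i_I&\equiv\pm q_iM^{i+1}_{I\setminus\ov i}\mod\big(x_{i,j}\mid j\in I\setminus\ov i\big)&&\text{if }i\notin I,\ \ov i\in I.\label{Eq:c}
\end{align}

(1) Define sets $I^i$ by descending induction, starting from $I^{k+1}=\emptyset$. If $J$ has an element $(i,j)$ in row $i$, put $I^i=I^{i+1}\cup\{j\}$. Otherwise put $I^i=I^{i+1}\cup\{i\}$. All elements of $I^i$ are less than $\ov i$. We claim that $M^i_{I^i}\neq0$, and that its smallest exponent is the part of $J$ in the rows $\geq i$.

If $J$ has no element in row $i$, the inductive step is \eqref{Eq:a}. If $(i,j)\in J$, then $j$ is the largest element of $I^i$, because $J$ is a nest. The summand $\pm x_{i,j}M^{i+1}_{I^{i+1}}$ of \eqref{Eq:b} is non-zero. Every other summand is divisible by an earlier variable of row $i$, so it has only larger exponents. This proves the claim, and the case $i=1$ is (1).

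(2) Keep the sets $I^i$ for $i>t$. Put $I^t=I^{t+1}\cup\{\ov t\}$, and $I^i=I^{i+1}\cup\{i\}$ for $i<t$. All elements of $I^{t+1}$ are less than $r$. Each term of $q_t$ other than the one in $x_{t,r}x_{t,\ov r}$ contains a variable $x_{t,j}$ with $j<r$. So by \eqref{Eq:c}, modulo the variables $x_{t,j}$ with $j<r$, the polynomial $M^t_{I^t}$ is a non-zero scalar multiple of
\[
x_{t,r}\,x_{t,\ov r}\,M^{t+1}_{I^{t+1}}.
\]
Those variables precede all the others occurring in $M^t_{I^t}$. Hence $\nu(M^t_{I^t})=\be_{t,r}+\be_{t,\ov r}+J$. Finally $M^1_{I^1}=M^t_{I^t}$ by \eqref{Eq:a}.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:BD}}
For $3\leq c\leq m$ consider the antidiagonal
\[
A_c=\{(i,c-i)\mid1\leq i\leq k(c)\},\qquad k(c)=\lfloor(c-1)/2\rfloor .
\]
The sets $A_c$ partition $\Delta_+$, and $A_c$ is a $k(c)$-nest. Note that $k(m)=r-1$.

For $i\leq n$, we have $k(c)\geq i$ for exactly $m-2i$ values of $c$. Since $2\rho=\sum_{i\leq n}(m-2i)\ve_i$, Lemma~\ref{Lem:minors}(1) gives
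\begin{equation}\label{Eq:kappa}
(2\rho,\one)=\sum_{c=3}^m(\theta_{k(c)},A_c)\in\Gamma .
\end{equation}

Let $\ell(\lambda,\bs)=a(\lambda)-\eta(\bs)$ be a linear form that is non-negative on $\Gamma$ and vanishes at $(2\rho,\one)$. We must show that $\ell=0$. Write $\eta_{i,j}=\eta(\be_{i,j})$. The form $\ell$ vanishes on each summand of \eqref{Eq:kappa}, so
\begin{equation}\label{Eq:tight}
\eta(\bs)\leq a(\theta_{k(c)})=\eta(A_c)\qquad\text{for all }\bs\in\Gamma(\theta_{k(c)}).
\end{equation}
Taking for $\bs$ the nest $A_c$ with one element removed shows that all $\eta_{i,j}\geq0$.

\medskip
\noindent\textbf{Step 1: three inequalities.}
For $1\leq t\leq n$ put
\[
O_t=\{(i,t+r-i)\mid 1\leq i<t\}.
\]
Let $t\leq r-1$, $c=t+r$ and $k=k(c)$. Then $c\leq m$ and $t\leq k<r$, and
\[
A_c=O_t\sqcup\{(t,r)\}\sqcup J_t,
\]
where all $(i,j)\in J_t$ satisfy $t<i$ and $j<r$. By Lemma~\ref{Lem:minors}, the set $\Gamma(\theta_k)$ contains
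\begin{itemize}
\item $J_t+\be_{t,r}+\be_{t,\ov r}$;
\item the nest $J_t+\be_{t,r}+\be_{i,j}$, for each root $(i,j)$ with $i<t$ and $j>r$;
\item the nest $J_t+\be_{t,j}$, for each root $(t,j)$ with $j>r$.
\end{itemize}
Substituting these in \eqref{Eq:tight} gives, respectively,
\begin{align}
\eta_{t,\ov r}&\leq\eta(O_t),\label{Eq:1}\\
\eta_{i,j}&\leq\eta(O_t)&&(i<t,\ j>r),\label{Eq:2}\\
\eta_{t,j}&\leq\eta(O_t)+\eta_{t,r}&&(j>r).\label{Eq:3}
\end{align}

\medskip
\noindent\textbf{Step 2: $\eta(O_t)=0$ for $1\leq t\leq n$.}
This is clear for $O_1=\emptyset$. Suppose that $\eta(O_t)=0$ for some $t\leq n-1$. The set $O_{t+1}$ consists of $(t,r+1)$ and of roots $(i,j)$ with $i<t$ and $j>r$. On the latter, $\eta$ vanishes by \eqref{Eq:2}.

In type $\mathtt D_n$ we have $r+1=\ov r$, so $\eta_{t,r+1}=0$ by \eqref{Eq:1}. In type $\mathtt B_n$ we have $\ov r=r$, so \eqref{Eq:1} gives $\eta_{t,r}=0$, and then \eqref{Eq:3} gives $\eta_{t,r+1}=0$. In both cases $\eta(O_{t+1})=0$.

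\medskip
\noindent\textbf{Step 3: $\ell=0$.}
In type $\mathtt D_n$ we have $A_m=O_n$. In type $\mathtt B_n$ we have $A_m=O_n\sqcup\{(n,r)\}$, and $\eta_{n,r}=0$ by \eqref{Eq:1} with $t=n$. In both cases
\[
a(\theta_{r-1})=\eta(A_m)=0.
\]
For $1\leq k\leq r-2$, the antidiagonal $A_{2k+2}$ is also a $(k+1)$-nest. Hence
\[
a(\theta_k)=\eta(A_{2k+2})\leq a(\theta_{k+1}).
\]
It follows that $\eta(A_c)=a(\theta_{k(c)})\leq0$ for every $c$. As all $\eta_{i,j}\geq0$, we get $\eta=0$. Then $a(2\rho)=0$, while $a(\varpi_i)=\ell(\varpi_i,0)\geq0$ for all $i$. Therefore $a=0$. \qed

\subsection{Proof of Theorem A}
By Theorem~\ref{Thm:BD} and Proposition~\ref{Prop:poly}, the cone $\cC$ is rational polyhedral and $\Gamma=\cC\cap\Lambda$. So $\Gamma$ is finitely generated, and $\Gamma(\lambda)=P(\lambda)\cap\Z^N$.

Let $\cK_0$ be the order cone of Proposition~\ref{Prop:fg}, and put $\cK=\cK_0\cap\Dwq$. In the lexicographic order,
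\[
\sum_{i<k<j}n_k\be_{\beta_k}<\be_{\beta_i}+\be_{\beta_j}.
\]
By \eqref{Eq:LS}, $\cK$ is therefore again an order cone. For the lexicographic order, each order cone contains $(L^{N-1},\ldots,L,1)$ for all sufficiently large $L$. Both parts of the theorem now follow from Proposition~\ref{Prop:fg}. \qed

\begin{remark}
The bound on $L$ depends on generators of $\Gamma$, which we have not determined. We do not claim that $\Gamma$ is generated by its parts of fundamental weight. Also, our order does not refine the total degree, so Theorem A makes no statement about the standard PBW filtration $\bd=\one$.
\end{remark}

\section{Examples and remaining cases}\label{sec5}

\subsection{\texorpdfstring{Examples of rank $2$}{Examples of rank 2}}

\begin{example}
In type $\mathtt B_2$ the roots are $(1,2),(1,3),(1,4),(2,3)$, and
\[
\Gamma(\varpi_1)=\{0,\be_{1,2},\be_{1,3},\be_{1,4},2\be_{1,3}\},\qquad
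\Gamma(\varpi_2)=\{0,\be_{1,3},\be_{1,4},\be_{2,3}\}.
\]
Under $\mathtt B_2\cong\mathtt C_2$ these are the sets of \cite[Section 5.4]{BFF}, whose Minkowski sums have cardinality $\dim V(\lambda)$. Hence $P(l_1\varpi_1+l_2\varpi_2)$ is the polytope found there:
\begin{gather*}
\bs\geq0,\qquad s_{1,2}\leq l_1,\qquad s_{2,3}\leq l_2,\\
2s_{1,2}+s_{1,3}+2s_{1,4}+2s_{2,3}\leq2l_1+2l_2,\qquad 2s_{1,2}+s_{1,3}+s_{1,4}+s_{2,3}\leq2l_1+l_2 .
\end{gather*}
At $l_1=l_2=2$ and $\bs=\one$, the two sides of each inequality differ by $1$, as Proposition~\ref{Prop:poly} predicts.
\end{example}

\begin{example}
In type $\mathtt G_2$, an admissible order with non-saturated monoid is given in \cite[Section 5.8]{BFF}. By Theorem B, $(2\rho,\one)$ is not an interior point of its cone. So Theorem~\ref{Thm:BD} does not hold for all admissible orders in all types.
\end{example}

\subsection{\texorpdfstring{Lie algebras $\mathtt E_6$, $\mathtt E_7$, $\mathtt E_8$ and $\mathtt F_4$}{Lie algebras E6, E7, E8 and F4}}\label{Sec:remaining}
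By Theorem B, part (1) of the conjecture for a given $\g$ follows from a finite certificate. It consists of an admissible order, finitely many elements $(\lambda_j,\bs_j)\in\Gamma$, and numbers $c_j\geq0$ such that $\sum c_j\lambda_j=2\rho$ and every coordinate of $\sum c_j\bs_j$ exceeds $1$. If the order is lexicographic for a convex enumeration, the proof of Theorem A gives part (2) as well.

Such a certificate exists exactly when some admissible order has a finitely generated saturated monoid. We have not found one in these four types, and we do not know whether one exists. Its absence would not disprove the conjecture, since Proposition~\ref{Prop:fg} does not require saturation.

\end{document}
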